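\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\begin{document}
\begin{center}
{\LARGE\bf On the Long Time Behavior of the\\[3pt]
Wigner-Poisson-Fokker-Planck System}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.6cm
\begin{center}\textbf{Abstract}\end{center}
\emph{We study the three-dimensional quantum Fokker-Planck equation with a
confining potential and a repulsive self-consistent Coulomb field of arbitrary
strength. In the semiclassical regime we prove that there is exactly one steady
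state, and that every solution of finite energy converges to it exponentially in
trace norm. Neither the range of admissible Planck constants nor the rate depends
on the initial state, and the rate is uniform in $\hbar$. We also show that no such
theorem holds for all parameters. For every $\hbar>0$ and all sufficiently weak
friction, there are doped harmonic traps with several steady states, and others
with time-periodic solutions.}

\section{Introduction}

We consider an ensemble of electrons which is coupled to a heat bath and moves in
an exterior potential $V$ and in its own electrostatic potential $\phi$. Its
density operator $R(t)$ obeys the nonlinear \emph{master equation}
\begin{equation}\label{master}
\frac{d}{dt}R=-\frac i\hbar\Big[\frac{|p|^2}2+V+\phi,\,R\Big]+\mathcal L_qR,
\qquad \phi=\frac{\lambda}{4\pi|x|}*n,\qquad x\in\R^3 .
\end{equation}
Here $n$ is the particle density, $\lambda>0$ measures the total charge, and
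$\mathcal L_q$ is the \emph{quantum Fokker-Planck} (QFP) scattering operator. In
phase space, (\ref{master}) is the \emph{Wigner-Poisson-Fokker-Planck} (WPFP)
system.

For $\lambda=0$ and harmonic $V$, Sparber, Carrillo, Dolbeault and Markowich
\cite{SCDM} computed the steady state and proved exponential convergence to it.
They proposed to extend this to more general and to nonlinear potentials. Linear
equations with perturbed harmonic potentials were treated in \cite{AFN} and, with
a rate for small perturbations, in \cite{AGGMMS}. The Cauchy problem for the WPFP
system was solved in \cite{ALMS,AS,CLN,ADM}. We know of no result on uniqueness
or stability of its steady states.

The classical Vlasov-Poisson-Fokker-Planck system has a decreasing, strictly convex
free energy. This gives a unique equilibrium \cite{Do} and convergence towards it
\cite{BD}. Exponential rates in perturbative and linearized settings can be found
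in \cite{HT,ADLT,GH}. Thermal equilibria of the repulsive Schr\"odinger-Poisson
system are unique as well \cite{Ni}. These arguments do not carry over to
(\ref{master}). The \emph{Lindblad condition} \cite{Li} forces $\mathcal L_q$ to
contain a diffusion $D_{qq}\Delta_x$ in position, physically of order $\hbar^2$,
and Gibbs states are then no longer stationary.

We prove two results.
\begin{itemize}
\item Fix the friction, the temperature, the charge $\lambda$, and a potential $V$
which may have many wells. If $D_{qq}$ is small, there is a unique steady state,
and it attracts \emph{all} solutions of finite energy at an exponential rate
independent of $\hbar$ (theorem \ref{thm:conv}). Neither $\lambda$ nor the data are
assumed to be small, and no semiclassical bound is imposed on the data.
\item Fix instead any $\hbar>0$ and let the coupling to the bath be weak. Then both
uniqueness and convergence can \emph{fail}, although the interaction is repulsive
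and arbitrarily weak (theorem \ref{thm:osc}). In particular, the WPFP system has in
general no strict Lyapunov functional.
\end{itemize}

The first result starts from an inequality for the free energy built on the
\emph{von Neumann entropy}. The free energy may grow at a rate $O(D_{qq})$, but it
also dissipates $D_{qq}$ times a Fisher information in $x$. Since the two effects
have the same order, every solution eventually passes through a state which is
regular \emph{uniformly in $\hbar$}, and this regularity suffices to control the
Coulomb field. From there the solution enters a neighborhood of the classical
equilibrium, where the flow contracts a Fourier-based distance of the type
introduced in \cite{GTW}. Estimating the field through Duhamel's formula is an idea
we take from \cite{ADM}.

The second result uses that the bath heats oscillators of different frequencies to
different temperatures. Near a resonance this inverts the populations of certain
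levels, and the Coulomb field is amplified. Related anisotropy-driven instabilities
are known for charged beams \cite{Ho}. Periodic solutions are then obtained by the
topological approach to Hopf bifurcation \cite{AY,Iz}.

Section 2 describes the model and its Fourier formulation. Section 3 contains the
entropy and regularity estimates. Convergence is proved in section 4, and the
counterexamples are constructed in section 5.

\section{The model: preliminaries}

Let $p=-i\hbar\nabla$. For an operator $R$ on $L^2(\R^3)$ put
\[
\partial_{x_j}R=\tfrac i\hbar[p_j,R],\qquad
\partial_{\xi_j}R=-\tfrac i\hbar[x_j,R],\qquad p_j\circ R=\tfrac12(p_jR+Rp_j).
\]
On the \emph{Wigner function} $w(x,\xi)$ of $R$ these act as the partial
derivatives and as multiplication by $\xi_j$. The scattering operator is
\[
\mathcal L_qR=\sum_{j=1}^3\Big(2\gamma\,\partial_{\xi_j}(p_j\circ R)
+D_{pp}\partial_{\xi_j}^2R+D_{qq}\partial_{x_j}^2R
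+2D_{pq}\partial_{x_j}\partial_{\xi_j}R\Big).
\]
We take $\gamma,\hbar,\lambda>0$, use units in which the mass and the temperature
$D_{pp}/2\gamma$ equal one, and impose the Lindblad condition:
\begin{equation}\label{A1}
D_{pp}=2\gamma,\qquad D_{pp}D_{qq}-D_{pq}^2\ge\hbar^2\gamma^2/4 .\tag{\textbf{A1}}
\end{equation}
The initial datum is a \emph{state of finite energy}:
\begin{equation}\label{A2}
R_0\ge0,\qquad \tr R_0=1,\qquad \tr R_0(|x|^2+|p|^2)<\infty.\tag{\textbf{A2}}
\end{equation}
Write $\hat\psi(k)=\int\psi e^{-ik\cdot x}dx$ and $\jb k=(1+|k|^2)^{1/2}$. For a
potential whose Fourier transform is a function, let
$[\psi]_s=\sup_k|k|^2\jb k^s|\hat\psi(k)|$. We assume
\begin{equation}\label{A3}
V=\tfrac12\textstyle\sum_j\omega_j^2x_j^2+W,\qquad \omega_j>0,\qquad
W\text{ real},\quad [W]_s<\infty\ \text{ for all }s.\tag{\textbf{A3}}
\end{equation}
For example, $W$ may be any Schwartz function plus the Coulomb potential of any
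Schwartz \emph{doping profile}. In sections 3 and 4 we also assume
\begin{equation}\label{A4}
2D_{pq}^2\le D_{pp}D_{qq}.\tag{\textbf{A4}}
\end{equation}
Then the form $D(k,\eta)=D_{qq}|k|^2+D_{pp}|\eta|^2+2D_{pq}\re(\bar k\cdot\eta)$
satisfies
\begin{equation}\label{diag}
D(k,\eta)\ge\tfrac14\big(D_{qq}|k|^2+D_{pp}|\eta|^2\big).
\end{equation}

\textbf{Remark.} In our units the physical constants quoted in \cite{SCDM} are
\begin{equation}\label{phys}
D_{qq}=\gamma\hbar^2/6,\qquad D_{pq}=\gamma\Omega_c\hbar^2/6\pi,
\end{equation}
where $\Omega_c$ is the cut-off frequency of the bath. For these, (\ref{A1})
implies (\ref{A4}).

\subsection{Fourier formulation}

For $\zeta=(k,\eta)\in\R^6$ let $\chi(\zeta)=\tr Re^{-i(k\cdot x+\eta\cdot p)}$.
This is the Fourier transform of $w$. For a state, $|\chi|\le1$ and
$\hat n(k)=\chi(k,0)$. The Hilbert-Schmidt norm is
$\|R\|_2=(\hbar/2\pi)^{3/2}\|\chi\|_{L^2}$. Define the potential $\Phi\chi$ by
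$\widehat{\Phi\chi}(k)=\chi(k,0)/|k|^2$. Then (\ref{master}) becomes
\begin{equation}\label{duh}
\chi(t)=S_t\chi(0)+\int_0^tS_{t-s}B[\psi(s)]\chi(s)\,ds,
\end{equation}
with $\psi=W+\lambda\Phi\chi$ and
\begin{align*}
B[\psi]\chi(k,\eta)&=-\frac1{(2\pi)^3}\int\hat\psi(l)\,\frac2\hbar
\sin\Big(\frac{\hbar\,l\cdot\eta}2\Big)\chi(k-l,\eta)\,dl,\\
S_t\chi(\zeta)&=g_t(\zeta)\chi(\zeta_t),\qquad
g_t(\zeta)=\exp\Big(-\int_0^tD(\zeta_s)\,ds\Big).
\end{align*}
Here $\zeta_t=(k_t,\eta_t)$ solves $\dot k_j=-\omega_j^2\eta_j$,
$\dot\eta_j=k_j-2\gamma\eta_j$, $\zeta_0=\zeta$. We define diagonal matrices
$\alpha,\beta$ by $(k,0)_t=(\alpha(t)k,\beta(t)k)$. The classical operators,
obtained for $\hbar=D_{qq}=D_{pq}=0$, are denoted by $S^0_t$ and $B^0$.

Put $|\chi|_s=\sup\jb\zeta^s|\chi|$. Let $X$ be the space of continuous functions
$h$ for which $(|\zeta|^{-1/2}+|\zeta|^4)h(\zeta)$ tends to zero at $0$ and at
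$\infty$, with norm
\[
\|h\|_X=\sup_\zeta\,(|\zeta|^{-1/2}+|\zeta|^4)|h(\zeta)| .
\]
This norm controls $|h|_4$, $[\Phi h]_4$ and $\|h\|_{L^2}$.

\begin{lemma}\label{lem:basic}
Suppose $D(\zeta)\ge c_0|\eta|^2$ with $c_0>0$, the classical case included. There
are $C,c,\mu>0$, depending only on $c_0,\gamma,\omega_j$, such that:
\begin{enumerate}
\item With $\bar t=\min(t,1)$,
\begin{equation}\label{gauss}
g_t(\zeta)\le e^{-c\bar t^3|\zeta|^2},\qquad
|\eta_t|g_t(\zeta)\le Ce^{-\mu t}\min(|\zeta|,t^{-1/2})\,e^{-c\bar t^3|\zeta|^2}.
\end{equation}
\item $S_t$ is strongly continuous on $X$, and
\begin{equation}\label{bil}
\|S_th\|_X\le Ce^{-\mu t}\|h\|_X,\qquad
\|S_tB[\psi]\chi\|_X\le Ct^{-1/2}e^{-\mu t}[\psi]_4|\chi|_4 .
\end{equation}
\item If $\chi$ is a Schwartz function, then $h\mapsto B[\Phi h]\chi$ is compact on
$X$, and for $s\ge0$
\begin{equation}\label{schw}
|B[\psi]\chi(\zeta)|\le C_{s,\chi}\min(|\eta|,1)\jb\zeta^{-s-1}[\psi]_s .
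\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\eta_s=\eta+sk+O(s|\eta|+s^2|k|)$. For small $t$ this gives
$\int_0^t|\eta_s|^2ds\ge c(t|\eta|^2+t^3|k|^2)\ge c'(t|\eta_t|^2+t^3|\zeta|^2)$.
Moreover $g_t$ decreases in $t$, and $|\zeta_t|\le Ce^{-2\mu t}|\zeta|$. This proves
(\ref{gauss}) and the claims on $S_t$. Next,
\begin{equation}\label{Bpt}
|B[\psi]\chi(\zeta)|\le|\eta|\int|l|\,|\hat\psi(l)|\,|\chi(k-l,\eta)|\,dl .
\end{equation}
Splitting the integral at $|l|=|\zeta|/2$ bounds this by
$C|\eta|\jb\zeta^{-4}[\psi]_4|\chi|_4$, and (\ref{gauss}) then yields (\ref{bil}).
Estimate (\ref{schw}) also follows from (\ref{Bpt}). The gradient of
$B[\Phi h]\chi$ is locally bounded by a multiple of $\|h\|_X$, so the Arzel\`a-Ascoli
theorem and (\ref{schw}) with $s=4$ give compactness.
\end{proof}

\subsection{Solutions of finite energy}

Let $H=1+|x|^2+|p|^2$, and let $\mathfrak E_m$ be the space of self-adjoint $R$ for
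which the trace norm $\|H^{m/2}RH^{m/2}\|_1$ is finite. A \emph{solution} always
means a mild solution in $C([0,\infty);\mathfrak E_1)$ consisting of states. A
\emph{steady state} is a constant solution. Put
\begin{gather*}
\mathcal E=\tr R\big(\tfrac12|p|^2+V\big)+\tfrac12\int\phi\,n\,dx,\\
M=(1+\tr RQ)^{1/2},\qquad
Q=\tfrac12|p+\gamma x|^2+\tfrac12\textstyle\sum_j(\omega_j^2+\gamma^2)x_j^2 .
\end{gather*}
Well-posedness in $\mathfrak E_1$ goes back to Arnold and Sparber \cite{AS}. We
recall the argument in the form needed here.

\begin{proposition}\label{prop:wp} Assume (\ref{A1})-(\ref{A3}).
\begin{enumerate}
\item Let a real $\psi\in C([0,\infty);W^{1,\infty})$ be given, with
$\|\hat\psi(t)\|_{L^1}$ locally bounded. The linear equation with $\psi$ in place of
$W+\phi$ has a unique solution. Its $\chi$ is the only solution of (\ref{duh})
with $|\chi(t)|_0$ locally bounded. Moreover
\begin{equation}\label{mom}
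M'\le-cM+C(1+\|\nabla\psi\|_\infty),
\end{equation}
where $c,C>0$ depend only on $\gamma,\omega_j$ and an upper bound for $D_{qq}$.
\item Equation (\ref{master}) has a unique global solution, which depends
continuously on $R_0\in\mathfrak E_1$. It satisfies
\begin{equation}\label{energy}
\mathcal E'=-2\gamma\big(\tr R|p|^2-3\big)+D_{qq}\int(\Delta V-\lambda n)\,n\,dx ,
\end{equation}
and all norms $|\chi(t)|_s$ are locally bounded on $(0,\infty)$. If
$R_0\in\mathfrak E_2$, then $R$ is continuous in $\mathfrak E_2$ and $C^1$ in trace
norm.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{A1}), $S_t$ defines a completely positive, trace preserving semigroup on
the trace class. It is strongly continuous on $\mathfrak E_1$ and $\mathfrak E_2$,
since moments up to a given order obey a closed linear system. Multiplication by
$\psi$ is bounded on the domain of $H^{1/2}$ in terms of $\|\psi\|_{W^{1,\infty}}$,
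and on the domain of $H$ in terms of
$\|\psi\|_{W^{1,\infty}}+\|\Delta\psi\|_{L^2}$. Thus $[\psi,\cdot\,]$ is a bounded
perturbation, and Trotter's formula shows that states are preserved. Uniqueness for
(\ref{duh}) holds because $B[\psi]$ is bounded on $L^\infty$. The second moments
satisfy
\[
\tfrac d{dt}\tr RQ\le-\gamma\tr R\big(|p|^2+\textstyle\sum_j\omega_j^2x_j^2\big)
+C+C\|\nabla\psi\|_\infty M,
\]
which gives (\ref{mom}).

By the inequalities of Hardy and Sobolev, $R\mapsto(\phi,\Delta\phi)$ is bounded
from $\mathfrak E_1$ to $W^{1,\infty}\times L^2$. Hence (\ref{master}) is locally
well posed in $\mathfrak E_1$ and propagates $\mathfrak E_2$. For data in
$\mathfrak E_2$ the equation holds in trace norm, and (\ref{energy}) is a direct
computation. It extends to $\mathfrak E_1$ by continuity and excludes blow-up.

Finally, $D$ is positive definite, so $g_t\le e^{-ct|\zeta|^2}$ for $t\le1$, with
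$c$ now depending on $D$. Thus each use of (\ref{duh}) gains two powers of
$\jb\zeta$. Start from $|B[\psi]\chi|\le2\|\psi\|_\infty/\hbar$. Then iterate with
$|B[\psi]\chi|_s\le C_s\hbar^{-1}[\psi]_s|\chi|_s$, $s\ge2$, which follows from
$|\sin|\le1$ by splitting at $|l|=|\zeta|/2$.
\end{proof}

Sets of states with bounded $M$ are compact in trace norm, and their functions
$\chi$ are bounded in $C^2(\R^6)$. We use this without further comment.

\section{Entropy and regularity estimates}

In this section and the next we assume (\ref{A1})-(\ref{A4}) and write
\[
\eps:=D_{qq}\le1,\qquad\text{so that}\qquad \hbar^2\le8\eps/\gamma,\quad
D_{pq}^2\le\gamma\eps .
\]
Constants depend on $\gamma,\lambda,V$. They do \emph{not} depend on
$\hbar,D_{qq},D_{pq}$ or on the solution.

\subsection{The free energy inequality}

Let $R$ be a state with eigenvalues $r_m$, and put $s_{mn}=(r_m+r_n)/2$. For a
trace class operator $A$, written in an eigenbasis of $R$, the \emph{Bures metric}
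is
\begin{equation}\label{bures}
\|A\|_R^2=\sum_{m,n}\frac{|A_{mn}|^2}{s_{mn}}
=\sup_{G\text{ bounded}}\Big(2\re\tr G^*A-\tfrac12\tr R(G^*G+GG^*)\Big).
\end{equation}
We introduce the \emph{free energy} and two \emph{Fisher informations},
\[
F=\tr R\ln R+\mathcal E,\qquad I_x=\sum_j\|\partial_{x_j}R\|_R^2,\qquad
I_\xi=\sum_j\|\partial_{\xi_j}R+p_j\circ R\|_R^2 .
\]
Multiplication operators $G$ in (\ref{bures}) give $4\int|\nabla\sqrt n|^2\le I_x$.
Using Hardy's inequality, and then multiples of $e^{i(k\cdot x+\eta\cdot p)}$ for
$G$, we find
\begin{equation}\label{fisher}
\|\nabla\phi\|_\infty\le\frac\lambda{4\pi}I_x,\qquad
|(\nabla_\eta+\eta)\chi(\zeta)|^2\le I_\xi .
\end{equation}

\begin{proposition}\label{prop:H}
Every solution satisfies
\begin{equation}\label{H}
F(t)+\int_0^t\Big(\frac\gamma4I_\xi+\frac\eps8I_x\Big)ds
\le F(0)+\eps\,t\,\|\Delta V\|_\infty .
\end{equation}
\end{proposition}
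\begin{proof}
On the states in $\mathfrak E_1$, $F$ is continuous, and $I_x,I_\xi$ are lower
semicontinuous by (\ref{bures}). By Fatou's lemma we may therefore assume
$R_0\in\mathfrak E_2$.

Fix a time. All sums below run over the triples $(j,m,n)$ with $s=s_{mn}>0$. Define
complex numbers $P,Y,Z$ by
\[
P=(p_j)_{mn},\qquad sY=(\partial_{\xi_j}R+p_j\circ R)_{mn},\qquad
sZ=(\partial_{x_j}R)_{mn}.
\]
With $e^{2u}=r_n/r_m$ we have
\begin{equation}\label{ZP}
Z=\frac{2i}\hbar\,P\tanh u,\qquad\text{hence}\qquad \re(\bar PZ)=0 .
\end{equation}
The first term in (\ref{energy}) equals $-\sum e$, where
$e=2\gamma s\re(\bar PY)$. The sum $\sum|e|$ is bounded in terms of $\hbar$ and the
energy.

For $\delta>0$ let $f_\delta(r)=(r+\delta)\ln(1+r/\delta)-r$. Then
$\tr f_\delta(R)+\ln\delta+1\to\tr R\ln R$ as $\delta\to0$, and
$\frac d{dt}\tr f_\delta(R)=\tr f_\delta'(R)\mathcal L_qR$. We move one commutator
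onto $f'_\delta(R)$; the resulting sums converge absolutely because
$0\le f'_\delta(r)\le r/\delta$. For either kind of derivative,
\[
(\partial f'_\delta(R))_{mn}=a_\delta\,(\partial R)_{mn},\qquad
a_\delta=\int_0^1\frac{d\theta}{\theta r_m+(1-\theta)r_n+\delta}.
\]
Since $D_{pp}=2\gamma$ and $(\partial_{\xi_j}R)_{mn}=s(Y-P)$, (\ref{ZP}) gives
\begin{equation}\label{dS}
-\frac d{dt}\tr f_\delta(R)=\sum a_\delta s^2q,\qquad
q=D(Z,Y)-2\gamma\re(\bar PY).
\end{equation}
As $\delta\downarrow0$, $a_\delta s$ increases to $\varrho=u\coth u$.

Let $r_mr_n>0$ and put $L=\coth u-1/u$. Then $1-1/\varrho=L\tanh u$, so (\ref{ZP})
yields the identity
\[
s\varrho\,q+e=s\varrho\,\big(D(Z,Y)+\hbar\gamma L\im(\bar ZY)\big).
\]
The Lindblad condition says exactly that $\hbar\gamma|\im(\bar ZY)|\le D(Z,Y)$ for
all $Y,Z\in\C$. From $e^{2|u|}-1\ge2|u|+2u^2$ we get $1-|L|\ge1/(1+|u|)$. Also
$\varrho\ge\max(1,|u|)$. Consequently
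\begin{equation}\label{key}
s\varrho\,q+e\ge s\varrho(1-|L|)D(Z,Y)\ge\tfrac12sD(Z,Y).
\end{equation}
If $r_m=0$, approximate by $r_m>0$ with the matrix elements of $x_j,p_j$ fixed.
This changes $q$ by $O(r_m)$, while $\varrho=O(|\ln r_m|)$. So (\ref{key}) persists,
with $\varrho=\infty$ and $\infty\cdot0=0$. The case $r_n=0$ is the same.

By (\ref{key}), the negative part of each term in (\ref{dS}) is at most $|e|$. We
can thus integrate (\ref{dS}) in time and let $\delta\to0$ by Fatou's lemma. Combine
the result with (\ref{energy}), (\ref{key}) and (\ref{diag}), and drop the term
$-\eps\lambda\int n^2\le0$. This proves (\ref{H}).
\end{proof}

\begin{lemma}\label{lem:good}
Let
\begin{equation}\label{T0}
T_0=\frac1\eps\Big(2+|\ln\hbar|+\tr R_0(|x|^2+|p|^2)+\int\phi(0)\,n(0)\,dx\Big).
\end{equation}
There is a constant $K$ such that every solution has a time $t_0\in(0,T_0-1)$ with
\begin{equation}\label{good}
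I_x(t_0)+\sup_{[t_0,t_0+1]}M+\frac1\eps\int_{t_0}^{t_0+1}I_\xi\,dt\le K .
\end{equation}
\end{lemma}
\begin{proof}
We have $F(0)\le\mathcal E(0)$. The Gibbs variational principle gives
$F\ge-\ln\tr e^{-|p|^2/2-V}\ge3\ln\hbar-C$. Dividing (\ref{H}) by $\eps$, we obtain
$\int_0^{T_0}(I_x+I_\xi/\eps)\,dt\le CT_0$. By (\ref{mom}) and (\ref{fisher}),
$M'\le-cM+C(1+I_x)$, so that $\int_0^{T_0}M\,dt\le CT_0$ as well. Hence the mean of
\[
I_x(t)+M(t)+\int_t^{t+1}(I_x+I_\xi/\eps)\,ds
\]
over $(0,T_0-1)$ is bounded by a constant. Choose $t_0$ where this function does
not exceed its mean, and use the inequality for $M'$ once more.
\end{proof}

\subsection{Uniform smoothing}

\begin{lemma}\label{lem:smooth}
Let $I_x(t_0)\le K$ for some $t_0>0$. There are $\tau\in(0,1]$ and $C_K$, depending
only on $K,\gamma,\lambda,V$, such that $|\chi(t)|_5\le C_K$ for
$t_0+\tau/2\le t\le t_0+\tau$.
\end{lemma}
\begin{proof}
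Shift $t_0$ to $0$. Take $\tau$ so small that $\alpha(t)$ is close to the identity
on $[0,\tau]$, and define
\[
m_t(q)=\sup\{|\chi(t,\zeta)|:\ k_t=q\}\le1,\qquad q\in\R^3,
\]
where $k_t$ is the first component of $\zeta_t$. Put $\theta=1/72$,
$1/p_1=2/3-\theta$ and $1/p_2=2/3+\theta$.

\emph{Step 1: the initial bound.} Let $\chi_{1/2}$ be the function associated with
$\sqrt R$, and set $U(k)=(\hbar/2\pi)^{3/2}\|\chi_{1/2}(k,\cdot)\|_{L^2}$. Since
$(\sqrt{r_m}-\sqrt{r_n})^2\le(r_m-r_n)^2/2s_{mn}$,
\[
\int\jb k^2U^2dk=1+\sum_j\|\partial_{x_j}\sqrt R\|_2^2\le1+K/2 .
\]
The Weyl relations express $\chi$ as $(\hbar/2\pi)^3$ times a twisted convolution of
$\chi_{1/2}$ with itself. Cauchy-Schwarz in $\eta$ thus gives $m_0\le U*U$. By
H\"older's inequality $U$ is bounded in $L^a$ with $1/a=5/6-\theta/2$. By Young's
inequality, $\|m_0\|_{L^{p_1}}\le C_K$.

\emph{Step 2: propagation.} If $\zeta_t$ has first component $q$, then
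$(\zeta_{t-s}-(l,0))_s$ has first component $q-\alpha(s)l$. Also
$|\hat n(s,l)|\le m_s(\alpha(s)l)$ and $|\zeta|\ge c|q|$. Hence (\ref{duh}),
(\ref{gauss}) and (\ref{Bpt}) imply
\[
m_t(q)\le e^{-ct^3|q|^2}m_0(q)
+C\int_0^t\frac{e^{-c(t-s)^3|q|^2}}{\sqrt{t-s}}\,(E_s*m_s)(q)\,ds,
\]
where $E_s(l)=|l|^{-1}(m_s(l)+\jb l^{-4})$. Let $N(t)=\|m_t\|_{L^{p_1}}$, which is
bounded on $[0,\tau]$ by proposition \ref{prop:wp}. Outside the unit ball,
$|l|^{-1}$ belongs to $L^b$ with $1/b=1/3-\theta$. So the norm of $E_s$ in
$L^{1/(1-2\theta)}$ is at most $C(1+N)$, and that of $E_s*m_s$ in
$L^{1/(2/3-3\theta)}$ is at most $C(1+N)^2$. We estimate the Gaussian factors in
$L^{1/(2\theta)}$ or $L^{1/(4\theta)}$, which costs $(t-s)^{-1/8}$ or
$(t-s)^{-1/4}$. This gives
\begin{align*}
N(t)&\le N(0)+C\int_0^t(t-s)^{-5/8}(1+N)^2ds,\\
\|m_t\|_{L^{p_2}}&\le Ct^{-1/8}N(0)+C\int_0^t(t-s)^{-3/4}(1+N)^2ds .
\end{align*}
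By a continuity argument, $N\le N(0)+1$ on $[0,\tau]$ if $\tau$ is small in terms
of $K$. Since $1/p_2+1/b=1$, we conclude that
\begin{equation}\label{conv}
\sup_{k,\eta}\int|l|^{-1}|\chi(t,k-l,\eta)|\,dl\le C_K,\qquad \tau/4\le t\le\tau .
\end{equation}

\emph{Step 3: iteration.} Insert
$\jb\zeta^s\le C_s(\jb l^s+\jb{(k-l,\eta)}^s)$ into (\ref{Bpt}) and use
(\ref{conv}). This gives $|B[\psi]\chi|\le C_K|\eta|\jb\zeta^{-s}|\chi|_s$ for
$0\le s\le5$. For $\tau/4\le t_1<t\le\tau$, (\ref{gauss}) now yields
\[
|\chi(t)|_{s+1/4}\le C(t-t_1)^{-3/8}|\chi(t_1)|_s
+C_K\int_{t_1}^t(t-t')^{-7/8}|\chi(t')|_s\,dt' .
\]
Starting from $|\chi|_0=1$, twenty iterations prove the claim.
\end{proof}

\section{Long time behavior in the semiclassical regime}

\subsection{Stability of the classical equilibrium}

There is a unique probability density solving the Poisson-Boltzmann equation
\begin{equation}\label{PB}
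n_*=\frac{e^{-V-\phi_*}}{\int e^{-V-\phi_*}dx},\qquad
\phi_*=\frac\lambda{4\pi|x|}*n_* ,
\end{equation}
namely the minimizer of the strictly convex classical free energy \cite{Do,BD}.
Since $\phi_*\ge0$, elliptic regularity shows that $n_*$ is a Schwartz function.
Let $f_*=(2\pi)^{-3/2}n_*e^{-|\xi|^2/2}$, let $\chi_*$ be its Fourier transform, and
put $\psi_*=W+\phi_*$. The classical equation linearized at $\chi_*$ is
\[
h(t)=S_t^0h(0)+\int_0^tS^0_{t-s}\mathcal Bh(s)\,ds,\qquad
\mathcal Bh=B^0[\psi_*]h+\lambda B^0[\Phi h]\chi_* .
\]
By (\ref{bil}) it defines a semigroup $\mathcal U_t$ on $X$. We need its decay in
$X$, because finite energy does not give the Gaussian tails required by the Hilbert
space theory of \cite{ADLT,GH}.

\begin{lemma}\label{lem:lin}
$\|\mathcal U_t\|_{X\to X}\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
\emph{Step 1: quasi-compactness.} We claim that
$S^0_t\mathcal BS^0_{t'}\mathcal B$ is compact if $t,t'>0$ and $\beta(t')$ is
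invertible. The last condition excludes only a discrete set of $t'$. By lemma
\ref{lem:basic} it suffices to consider
\[
B^0[\psi_*]S^0_{t'}B^0[\psi_*]h(\zeta)
=\iint a(\zeta,l,l')\,h\big(\zeta_{t'}-(\alpha(t')l+l',\beta(t')l)\big)\,dl\,dl' .
\]
Here $\zeta\mapsto a(\zeta,\cdot,\cdot)$ is continuous with values in $L^1(\R^6)$,
and $(l,l')\mapsto(\alpha l+l',\beta l)$ is invertible. By continuity of
translations in $L^1$, these functions are equicontinuous for $\|h\|_X\le1$. After
applying $S_t^0$ they are $O(|\zeta|e^{-c_t|\zeta|^2})$ by (\ref{gauss}). This proves
the claim.

Now write, with convolutions in time,
\[
\mathcal U=S^0+(S^0\mathcal B)*S^0+(S^0\mathcal B)*(S^0\mathcal B)*\mathcal U .
\]
The first two terms have norm at most $C(1+t)e^{-\mu t}$. The third is a strong
integral of compact operators with integrable norms, and is therefore compact
\cite[Appendix C]{EN}. So $\mathcal U_T$ has essential spectral radius less than one
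for large $T$. Its spectral projection $\mathcal P$ for $\{|z|\ge1\}$ has finite
rank.

\emph{Step 2: pointwise decay on a dense set.} Let $h(0)$ be the Fourier transform
of a real function $f_*g_0\in C_c^\infty(\R^6)$ with integral zero. Such data span a
dense subspace of $X$. Put $h(t)=\mathcal U_th(0)$ and $\varphi=\lambda\Phi h$. Solve
\begin{equation}\label{ling}
\partial_tg+\xi\cdot\nabla_xg-\nabla(V+\phi_*)\cdot\nabla_\xi g+\xi\cdot\nabla\varphi
=2\gamma(\Delta_\xi-\xi\cdot\nabla_\xi)g,\qquad g(0)=g_0,
\end{equation}
in $L^2(f_*)$, where the kinetic Fokker-Planck operator is essentially maximal
accretive on $C_c^\infty$ \cite[Chapter 5]{HN}. For this given $\varphi$, the
Fourier transform of $f_*g$ solves the same integral equation as $h$. Both are
bounded in $\zeta$, so they coincide by (\ref{gauss}), (\ref{Bpt}) and Gronwall's
lemma. Thus $-\Delta\varphi=\lambda\int f_*g\,d\xi$, and the continuity equation
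gives
\[
\frac d{dt}\Big(\|g\|^2_{L^2(f_*)}+\frac1\lambda\|\nabla\varphi\|_{L^2}^2\Big)
=-4\gamma\|\nabla_\xi g\|^2_{L^2(f_*)} .
\]
Let $t_i\to\infty$, and let $(\tilde g,\tilde\varphi)$ be a weak limit of
$(g,\varphi)(t_i+\cdot)$ on $(0,1)$. Then $\tilde g$ is independent of $\xi$, and
(\ref{ling}) becomes
$\partial_t\tilde g+\xi\cdot\nabla_x(\tilde g+\tilde\varphi)=0$. Hence
$\tilde g+\tilde\varphi$ is constant in $x$. Integrating it against $n_*\tilde g$,
which has mass zero, gives
$\int n_*\tilde g^2+\lambda^{-1}\int|\nabla\tilde\varphi|^2=0$. So $\tilde g=0$. For
fixed $\zeta$, the function $h(\cdot,\zeta)$ is globally Lipschitz by (\ref{ling}).
It follows that $h(t,\zeta)\to0$.

For these data, $\mathcal U_T^j\mathcal Ph(0)\to0$ pointwise as $j\to\infty$. The
convergence holds in norm, as the range of $\mathcal P$ is finite-dimensional. This
forces $\mathcal Ph(0)=0$, and $\mathcal P=0$ by density.
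\end{proof}

For every solution of (\ref{master}), $\chi-\chi_*$ belongs to $C((0,\infty);X)$ by
proposition \ref{prop:wp}.

\begin{proposition}\label{prop:loc}
There are $r_0,\kappa_0>0$ and $C_0\ge1$ with the following property. Let
$0<r\le r_0$, and let $\eps$ be small in terms of $r$. If two solutions
$\chi,\tilde\chi$ are within distance $r$ of $\chi_*$ in $X$ at a time $t_1>0$, then
for $t\ge t_1$
\[
\|\chi(t)-\chi_*\|_X\le C_0r,\qquad
\|\chi(t)-\tilde\chi(t)\|_X\le C_0e^{-\kappa_0(t-t_1)}\|\chi(t_1)-\tilde\chi(t_1)\|_X .
\]
\end{proposition}
\begin{proof}
Below, $o(1)$ refers to $\eps\to0$. For fixed $t>0$, $g_t$ converges uniformly to
its classical counterpart, by (\ref{gauss}). Also
$|\frac2\hbar\sin\frac{\hbar a}2-a|\le C\hbar^{1/2}|a|^{3/2}$. With (\ref{gauss})
this gives, for each $t>0$,
\[
\|S_t-S_t^0\|_{X\to X}=o(1),\qquad
\|(S_tB[\psi]-S_t^0B^0[\psi])\chi\|_X\le o(1)[\psi]_4|\chi|_4 .
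\]
These errors are dominated in $t$ by (\ref{bil}).

Shift $t_1$ to $0$ and fix $T$ with $\|\mathcal U_T\|\le1/4$. The function
$h=\chi-\chi_*$ satisfies
\[
h(t)=S_th(0)+e(t)+\int_0^tS_{t-s}
\big(B[\psi_*]h+\lambda B[\Phi h]\chi_*+\lambda B[\Phi h]h\big)ds,
\]
where $e(t)=(S_t-S^0_t)\chi_*+\int_0^t(S_sB[\psi_*]-S^0_sB^0[\psi_*])\chi_*\,ds$ is
$o(1)$ in $X$, uniformly on $[0,T]$. We apply Gronwall's lemma with the kernel
$t^{-1/2}$, a continuity argument and dominated convergence. For small $r$ and
$\eps$ this gives
\[
\sup_{[0,T]}\|h\|_X\le Cr,\qquad \|h(T)-\mathcal U_Th(0)\|_X\le Cr^2+o(1).
\]
In the equation for $v=\chi-\tilde\chi$ the term $e$ cancels, and the same argument
gives
\[
\sup_{[0,T]}\|v\|_X\le C\|v(0)\|_X,\qquad
\|v(T)-\mathcal U_Tv(0)\|_X\le(Cr+o(1))\|v(0)\|_X .
\]
Hence $\|h(T)\|_X\le r$ and $\|v(T)\|_X\le\frac12\|v(0)\|_X$. Now iterate.
\end{proof}

\subsection{Convergence to the steady state}

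\begin{theorem}\label{thm:conv}
Let $\gamma>0$ and $\lambda>0$ be arbitrary, and let $V$ satisfy (\ref{A3}). There
are $\eps_0,\kappa,C>0$, depending only on $\gamma,\lambda,V$, such that the
following holds whenever (\ref{A1}), (\ref{A4}) and $D_{qq}\le\eps_0$ are satisfied.
\begin{enumerate}
\item The WPFP system (\ref{master}) has exactly one steady state $R_\infty$ of
finite energy.
\item For every state $R_0$ of finite energy, and $T_0$ as in (\ref{T0}),
\[
\|R(t)-R_\infty\|_1+\|w(t)-w_\infty\|_{L^2}+\|n(t)-n_\infty\|_{L^\infty}
\le Ce^{-\kappa(t-T_0)},\qquad t\ge T_0 .
\]
\item As $D_{qq}\to0$, $w_\infty$ converges in $L^2$ to the classical equilibrium
$f_*$.
\end{enumerate}
\end{theorem}

For the constants (\ref{phys}), the smallness condition is simply
$\hbar\le\hbar_0(\gamma,\lambda,V)$.

\begin{proof}
Take $K$ and $t_0$ from lemma \ref{lem:good}, and $\tau$ from lemma
\ref{lem:smooth}. We first show that, uniformly over all solutions,
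\begin{equation}\label{enter}
\|\chi(t_0+\tau)-\chi_*\|_X\to0\qquad\text{as }\eps\to0 .
\end{equation}
Consider any sequence of solutions with $\eps\to0$, each shifted so that $t_0=0$.
On $[\tau/2,\tau]$ the functions $\chi$ are bounded in $|\cdot|_5$, and in
$C^2(\R^6)$ by (\ref{good}). The equation then bounds $\partial_t\chi$ locally. So a
subsequence converges locally uniformly. Its limit solves the classical equation,
by dominated convergence. By (\ref{fisher}) and (\ref{good}), the limit is
annihilated by $\nabla_\eta+\eta$. It is therefore the Fourier transform of
$(2\pi)^{-3/2}n(t,x)e^{-|\xi|^2/2}$, where $n(t)$ is a $C^1$ probability density.
The classical equation reduces to
\[
\partial_tn+\xi\cdot\big(\nabla n+n\nabla(V+\phi)\big)=0\qquad\text{for all }\xi .
\]
Thus $n$ solves (\ref{PB}), and the limit is $\chi_*$. The uniform bound
$|\chi-\chi_*|\le C\min(|\zeta|,\jb\zeta^{-5})$ upgrades the convergence to $X$.
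This proves (\ref{enter}).

Let $r=r_0/C_0$. Choose $\eps_0$ so that proposition \ref{prop:loc} applies with
both $r$ and $r_0$, and so that the norm in (\ref{enter}) is at most $r$. Then every
solution stays within distance $r_0$ of $\chi_*$ from the time
$t_1=t_0+\tau\le T_0$ on. In particular $\|\nabla\phi\|_\infty\le C$ for $t\ge t_1$,
and so $M\le C$ by (\ref{mom}) and (\ref{good}). Apply proposition \ref{prop:loc} to
the solution and its time translates. We find a limit $\chi_\infty$ with
\begin{equation}\label{Xconv}
\|\chi(t)-\chi_\infty\|_X\le Ce^{-\kappa_0(t-t_1)} .
\end{equation}
The same proposition shows that all solutions have the same limit. This limit
belongs to a state $R_\infty$ with $M\le C$, and it is a constant solution of
(\ref{duh}). By part 1 of proposition \ref{prop:wp}, $R_\infty$ is a steady state.
It is the only one, since it attracts all solutions. As $r$ may be taken arbitrarily
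small, $\chi_\infty-\chi_*\to0$ in $X$ when $\eps\to0$.

The bounds on $w$ and $n$ follow from (\ref{Xconv}). For the trace norm, let $\Pi$
be the spectral projection of $|x|^2+|p|^2$ on $[0,a^2]$. Its rank is at most
$Ca^6\hbar^{-3}$, and $\|R-\Pi R\Pi\|_1\le2(\tr R(1-\Pi))^{1/2}\le CM/a$. Hence
\[
\|R(t)-R_\infty\|_1\le C/a+Ca^3\hbar^{-3/2}\|R(t)-R_\infty\|_2
\le C/a+Ca^3\|\chi(t)-\chi_\infty\|_X .
\]
Optimizing in $a$ gives the claim with $\kappa=\kappa_0/4$.
\end{proof}

\textbf{Remark.} The proof does not give explicit values of $\eps_0$ and $\kappa$.
Unlike the rate, the waiting time $T_0$ grows as $\hbar\to0$.

\section{Harmonic oscillator potentials: failure of convergence}

We now fix $\hbar>0$ and weaken the coupling to the bath. That is, we put
\[
D_{pp}=2\gamma,\qquad D_{qq}=2\gamma d,\qquad D_{pq}=2\gamma d',\qquad
d-d'^2\ge\hbar^2/16,
\]
with $d,d'$ fixed and $\gamma$ small. The inequality is (\ref{A1}). We also fix
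$\omega>0$ with
\begin{equation}\label{A5}
12\,d\,(1+d\omega^2)>\hbar^2,\qquad 2(1+d\omega^2)>\hbar\omega .\tag{\textbf{A5}}
\end{equation}
This holds for all large $\omega$. For the physical value $d=\hbar^2/12$ it holds
for \emph{every} $\omega>0$.

\begin{theorem}\label{thm:osc}
For every sufficiently small $\gamma>0$ there are trap frequencies
$(\omega_1,\omega_2,\omega_3)=(2\omega,\omega,\omega)+O(\gamma)$ with the following
properties. Consider (\ref{master}) with a doping profile $n_D$, that is, with
$W=-\frac\lambda{4\pi|x|}*n_D$.
\begin{enumerate}
\item For some $0<\lambda=O(\gamma)$ and a Gaussian probability density $n_D$, there
are at least two steady states.
\item For some $0<\lambda=O(\gamma)$ and a smooth probability density $n_D$, there is
a time-periodic solution whose density $n$ is not constant in time.
\end{enumerate}
In both cases $V$ satisfies (\ref{A3}), and the solutions are states of finite
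energy.
\end{theorem}

The proof takes up the rest of this section.

\subsection{Linear response of the Gaussian state}

Let $\chi_G$ belong to the Gaussian steady state of $S_t$, which was found in
\cite{SCDM}. The moment equations show that $x_j\xi_j$ has mean $-D_{qq}$ in this
state, and that its density $n_G$ has the variances
\[
\sigma_j=(1+d\omega_j^2+2\gamma D_{qq}+2D_{pq})/\omega_j^2 .
\]
If $n_D=n_G$, then $\chi_G$ is a steady state of (\ref{master}) for every
$\lambda$. Its stability is governed by
\[
\mathcal K(z)h=\int_0^\infty e^{-zt}S_tB[\Phi h]\chi_G\,dt,\qquad h\in X .
\]
By lemma \ref{lem:basic}, the operators $h\mapsto S_tB[\Phi h]\chi_G$ are compact,
norm continuous in $t$ and exponentially decaying. So $\mathcal K(z)$ is compact and
holomorphic for $\re z>-\mu$, and it tends to zero as $|z|\to\infty$ in
$\re z\ge0$. We call $z$ a \emph{root for} $\lambda$ if $1-\lambda\mathcal K(z)$ is
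not invertible. For each $\lambda$ the roots are isolated, by the analytic Fredholm
theorem.

Let $J$ be the compact embedding of $\dot H^1(\R^3)$ into $L^2(n_G)$, so that
$J^*g=(-\Delta)^{-1}(n_Gg)$. For $m\in\mathbb N_0^3$, let $\Pi_m$ project onto the
Hermite polynomial of multi-degree $m$ in $L^2(n_G)$. For a bounded sequence
$a=(a_m)$ put
\[
\mathcal M[a]=J^*\Big(\sum_ma_m\Pi_m\Big)J .
\]
Since $J$ is compact, bounded termwise convergence of $a$ implies norm convergence
of $\mathcal M[a]$. This remains true if the $\sigma_j$ converge to positive limits
at the same time.

\begin{lemma}\label{lem:resp}
Let $c_j(t)=\alpha_j(t)+(i\hbar/2-D_{qq})\beta_j(t)/\sigma_j$. Then $|c_j|\le1$. Put
\[
\rho_m(z)=-\frac2\hbar\int_0^\infty e^{-zt}\,\im\prod_jc_j(t)^{m_j}\,dt .
\]
For $\re z\ge0$, the operators $\mathcal K(z)$ and $\mathcal M[\rho(z)]$ have the
same nonzero eigenvalues, and $\Phi$ identifies their generalized eigenspaces.
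\end{lemma}
\begin{proof}
Stationarity means $g_t(\zeta)=\chi_G(\zeta)/\chi_G(\zeta_t)$. Take $\zeta=(k,0)$
with $k$ along the $j$-th axis. Then $g_t\le1$ reads
$(\re c_j)^2+\beta_j^2\det\Sigma_j/\sigma_j^2\le1$, where $\Sigma_j$ is the
covariance matrix of $(x_j,\xi_j)$. The uncertainty relation
$\det\Sigma_j\ge\hbar^2/4$ gives $|c_j|\le1$.

The same formula for $g_t$ shows that $(S_tB[\psi]\chi_G)(k,0)$ equals
\[
-\frac2{(2\pi)^3\hbar}\int\hat\psi(l)\,
\im\exp\Big(\sum_j\sigma_j\big(c_jk_jl_j-\tfrac12k_j^2-\tfrac12l_j^2\big)\Big)dl .
\]
The generating function of the Hermite polynomials gives
\begin{equation}\label{herm}
\int e^{-ik\cdot x}\,\big(\Pi_me^{il\cdot x}\big)\,n_G\,dx
=\prod_j\frac{(\sigma_jk_jl_j)^{m_j}}{m_j!}\,e^{-\sigma_j(k_j^2+l_j^2)/2}.
\end{equation}
Put $\mathcal R\psi=\int_0^\infty e^{-zt}S_tB[\psi]\chi_G\,dt$. Expanding the
exponential, we get $\Phi\mathcal R=\mathcal M[\rho(z)]$, while
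$\mathcal R\Phi=\mathcal K(z)$. The map $\Phi$ sends $X$ to potentials with
$[\psi]_4<\infty$. These lie in $\dot H^1$, and $\mathcal R$ sends them to $X$.

It remains to see that generalized eigenvectors in $\dot H^1$ satisfy
$[\psi]_4<\infty$. For $\psi\in\dot H^1$, (\ref{Bpt}) and Cauchy-Schwarz give
$[\Phi\mathcal R\psi]_0<\infty$. By (\ref{schw}), each further application of
$\Phi\mathcal R$ raises the index by one.
\end{proof}

For $\nu\in\{0,1\}$, let $\mathcal H_\nu\subset\dot H^1$ consist of the functions
which are even in $x_1,x_3$ and have parity $(-1)^\nu$ in $x_2$. This space is
invariant under $\mathcal M[a]$, and only the indices $m\equiv(0,\nu,0)$ mod $2$
contribute on it. We need the following fact.

\begin{quote}
(P)\quad If the contributing $a_m$ are nonnegative and not all zero, then the largest
eigenvalue of $\mathcal M[a]$ on $\mathcal H_\nu$ is positive and simple.
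\end{quote}

Indeed, $\psi\mapsto|k|\hat\psi$ identifies $\mathcal H_\nu$ with
$L^2((0,\infty)^3)$. There $\mathcal M[a]$ is compact and nonnegative, and its
kernel is strictly positive by (\ref{herm}). So (P) is the Perron-Frobenius theorem
\cite[Theorem XIII.43]{RS}.

\subsection{Instability near a resonance}

Given $\delta>0$ and $0<\Gamma\le1$, put $\gamma=\Gamma\delta$. Choose the trap so
that the damped frequencies $\tilde\omega_j=(\omega_j^2-\gamma^2)^{1/2}$ are
\[
\tilde\omega_1=2\omega+\delta,\qquad\tilde\omega_2=\tilde\omega_3=\omega .
\]

\begin{proposition}\label{prop:inst}
There are $\Gamma,\Lambda,c>0$ such that for all small $\delta$:
\begin{enumerate}
\item $\mathcal M[\rho(0)]$ has a simple eigenvalue larger than $c/\delta$ on
$\mathcal H_0$.
\item For $\lambda_1=\Lambda\delta$ there is a root with $\re z>0$ and
$\im z>\omega/2$.
\item For $0\le\lambda\le\lambda_1$ there is no root with $\re z\ge0$ and
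$\im z=\omega/2$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the limit $\delta\to0$.} We have
$\beta_j=e^{-\gamma t}\sin(\tilde\omega_jt)/\tilde\omega_j$ and
$\alpha_j=\dot\beta_j+2\gamma\beta_j$. Hence
\[
c_j(t)=e^{-\gamma t}\Big(\cos\tilde\omega_jt
+\big(i\vartheta(\tilde\omega_j)+O(\gamma)\big)\sin\tilde\omega_jt\Big),\qquad
\vartheta(s)=\frac{\hbar s}{2(1+ds^2)}\le1,
\]
where the $O(\gamma)$ term does not depend on $t$. So
$|c_j|\le\min(1,e^{-\gamma(t-C)})$. Since $\rho_0=0$, it follows that
\begin{equation}\label{rhob}
\sup_m|\rho_m(z)|\le C/(\gamma+\re z),\qquad \re z\ge0 .
\end{equation}
Define $b_1,b_2$ by $\tanh(b_1/2)=\vartheta(2\omega)$ and
$\tanh(b_2/2)=\vartheta(\omega)$. The second inequality in (\ref{A5}) says
$b_2<\infty$. The first is equivalent to
$\vartheta(2\omega)<2\vartheta(\omega)/(1+\vartheta(\omega)^2)=\tanh b_2$. Thus
\[
b:=2b_2-b_1>0 .
\]
For a Gibbs state $b$ would vanish.

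In the limit, the coefficients of $e^{\pm i\tilde\omega_jt}$ in $e^{\gamma t}c_j$ are
$(1\pm\vartheta)/2$. Accordingly, let $P_m(l,l')$ be the probability that two
independent walks with steps $\pm1$ end at $l$ and $l'$. The first makes $m_1$ steps
of mean $\vartheta(2\omega)$, and the second makes $m_2+m_3$ steps of mean
$\vartheta(\omega)$. Then $P_m(-l,-l')=e^{-lb_1-l'b_2}P_m(l,l')$. For fixed $m$ we
get the finite sum
\[
2i\im\prod_jc_j^{m_j}=e^{-\gamma|m|t}\sum_{l,l'}
\big(P_m(l,l')-P_m(-l,-l')+o(1)\big)e^{i((2l+l')\omega+l\delta)t}.
\]
At $z=i\nu\omega+i\delta y$, only the terms with $2l+l'=\nu$ survive in
$\delta\rho_m(z)$. Therefore
\begin{equation}\label{lim}
\delta\rho_m(i\nu\omega+i\delta y)\to a^\nu_m(y-i\Gamma|m|),\qquad
a_m^\nu(y)=\frac1\hbar\sum_l\frac{s^\nu_{m,l}}{y-l},
\end{equation}
where
\[
s^\nu_{m,l}=P_m(l,\nu-2l)\big(1-e^{-(\nu b_2-lb)}\big),\qquad
\sum_l|s^\nu_{m,l}|\le2 .
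\]
On $\mathcal H_\nu$ only even $l$ occur.

On the half-line $\im z=\omega/2$, $\re z\ge0$, no term is resonant, so
$\delta\rho_m(z)\to0$ uniformly for each $m$. By (\ref{rhob}),
$\delta\|\mathcal M[\rho(z)]\|\to0$ uniformly there. This proves claim 3 for any
fixed $\Gamma$ and $\Lambda$.

\emph{Step 2: $\nu=0$.} Here $s^0_{m,l}=-s^0_{m,-l}\le0$ for $l>0$. Thus
\[
a^0_m(-i\Gamma|m|)=\frac1\hbar\sum_{l>0}\frac{2l\,|s^0_{m,l}|}{l^2+\Gamma^2|m|^2}\ge0,
\]
with strict inequality for $m=(2,4,0)$. For any fixed $\Gamma$, claim 1 follows
from (P), (\ref{rhob}) and (\ref{lim}).

\emph{Step 3: $\nu=1$.} Let $l_-<b_2/b<l_+$ be the nearest even integers on the two
sides of $b_2/b$. We have $s^1_{m,l}\ge0$ for $l\le l_-$ and $s^1_{m,l}\le0$ for
$l\ge l_+$, and no pole of $a^1_m$ lies in between. So for $y\in(l_-,l_+)$
\emph{every} term of $a^1_m(y)$ is nonnegative. By (P), the largest eigenvalue
$\mu_1(y)$ of $\mathcal M[a^1(y)]$ on $\mathcal H_1$ is positive and simple. Hence it
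is real analytic on this interval.

For $m=(|l_\pm|,|1-2l_\pm|,0)$ we have $a^1_m(y)\to\infty$ as $y\to l_\pm$. So
$\mu_1$ tends to infinity at both ends and attains its minimum at some $y_0$. Choose
$\Lambda>0$ with $1/\Lambda$ slightly below $\mu_1(y_0)$. By the open mapping
theorem, the continuation of $\mu_1$ takes the value $1/\Lambda$ at a point $y_1$
near $y_0$. This point is not real, and by conjugation we may assume $\im y_1<0$.

Thus $1-\Lambda\mathcal M[a^1(y)]$ is not invertible at $y_1$. By the analytic
Fredholm theorem it is invertible on a small circle around $y_1$ in the lower
half-plane. By (\ref{rhob}) and (\ref{lim}),
$1-\Lambda\delta\mathcal M[\rho(i\omega+i\delta y)]$ converges to it uniformly on the
closed disc as $(\delta,\Gamma)\to0$. The maximum principle, applied to the
inverses, shows that these operators cannot be invertible throughout the disc once
$\delta$ and $\Gamma$ are small. This proves claim 2 and fixes $\Gamma$.
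\end{proof}

\subsection{Bifurcation}

We do not know that the critical roots are simple or non-resonant. We therefore use
a special case of the results of Ize \cite{Iz}, and include a proof.

\begin{lemma}\label{lem:top}
Let $S^1$ act on $\C^N$ by $v_i\mapsto e^{\mathrm ij_i\theta}v_i$, with integers
$1=j_1\le\dots\le j_N$. Let $\mathbb D$ be the closed unit disc. Let
$f(u,v)=A(u)v+O(|v|^2)\in\C^N$ be continuous and equivariant for $u\in\mathbb D$ and
small $v$. Suppose that $A$ is continuous and invertible on $\partial\mathbb D$, and
let $A_j$ be its block of weight $j$. Assume that on $\partial\mathbb D$ the winding
number of $\det A_1$ is $\ell\ne0$, while that of $\det A_j$ is zero for $j>1$. Then
$f$ has a zero with $|v|=r$ for every small $r>0$.
\end{lemma}
\begin{proof}
After a reflection of $\mathbb D$ we may assume $\ell>0$. Loops of invertible
complex matrices are classified by the winding number of the determinant. So on
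$\partial\mathbb D\times\{|v|=r\}$, $f$ is homotopic to
$(u^\ell v_1,v_2,\dots,v_N)$ through equivariant maps without zeros.

Let $L=\prod j_i$. For a unit vector $y\in\C^N$, let $v(y)$ be the positive multiple
of $(y_i^{j_i})_i$ of length $r$. Then $\big(f_i(u,v(y))^{L/j_i}\big)_i$ is a section
of the bundle $\mathcal O(L)^{\oplus N}$ over $\mathbb D\times\C P^{N-1}$. Both the
rank and the base have real dimension $2N$. The relative Euler number of this
section equals that of $(u^{\ell L}y_1^L,y_2^L,\dots,y_N^L)$. The latter has a single
zero, of index $\ell L^N\neq0$. Hence $f$ has a zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:osc}]
Fix $\Gamma$ and a small $\delta=\gamma/\Gamma$ as in proposition \ref{prop:inst}.
We seek $\chi=\chi_G+h$, with $h$ in the real subspace of $X$ defined by
$h(-\zeta)=\overline{h(\zeta)}$.

\emph{Step 1: steady states.} For $n_D=n_G$ the stationary equation is
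\[
h=\lambda\mathcal K(0)h+\lambda\int_0^\infty S_tB[\Phi h]h\,dt .
\]
The last term is a bounded quadratic map by (\ref{bil}). Restrict to functions
invariant under the three reflections $(k_j,\eta_j)\mapsto-(k_j,\eta_j)$. By lemma
\ref{lem:resp} and proposition \ref{prop:inst}, $\mathcal K(0)$ has an algebraically
simple eigenvalue larger than $c/\delta$ there. The theorem on bifurcation from a
simple eigenvalue \cite{CR} gives arbitrarily small solutions $h\ne0$ with
$0<\lambda=O(\gamma)$.

\emph{Step 2: roots crossing the imaginary axis.} Consider the roots with
$\re z\ge0$ and $\im z\ge\omega/2$, for $0\le\lambda\le\lambda_1$. They lie in a
compact set and avoid the line $\im z=\omega/2$. There are none for small $\lambda$.
Near a root $z_0$ for $\lambda_0$, form the Schur complement of
$1-\lambda\mathcal K(z)$ on the generalized kernel of $1-\lambda_0\mathcal K(z_0)$.
Its determinant is holomorphic in $(\lambda,z)$ and vanishes exactly at the roots.
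We count roots as zeros of this determinant.

Let $\lambda_*\in(0,\lambda_1)$ be the infimum of the $\lambda$ which have a root in
this region with $\re z>0$. By continuity of zeros, there is no such root for
$\lambda\le\lambda_*$.

Fix $\lambda_0\in[0,\lambda_*]$. The roots $z_i(\lambda)$ that issue from the
imaginary roots for $\lambda_0$ are the zeros of a Weierstrass polynomial. Hence
$\prod_{i,j}(z_i+\bar z_j)$ is real analytic near $\lambda_0$. It vanishes if some
$z_i$ is imaginary. For $\lambda\le\lambda_*$ the converse holds too, since then
$\re z_i\le0$. Consider the set of $\lambda\in[0,\lambda_*]$ with an imaginary root.
Its accumulation points thus form an open and closed subset of $[0,\lambda_*]$. This
subset does not contain $0$, so it is empty. In particular, the product does not
vanish identically near $\lambda_*$.

So there are no imaginary roots in our region for $\lambda\neq\lambda_*$ near
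$\lambda_*$. For each imaginary root $i\Omega$ for $\lambda_*$, let $\ell(\Omega)$ be
the number of nearby roots with $\re z>0$ when $\lambda$ is slightly above
$\lambda_*$. By the definition of $\lambda_*$, one of these numbers is positive. Let
$\Omega_*$ be the largest $\Omega$ with $\ell(\Omega)>0$.

\emph{Step 3: periodic solutions.} For $h\in C(\R/2\pi\mathbb Z;X)$ let $\bar h$
denote its mean. We solve
\begin{equation}\label{per}
h(\theta)=\int_0^\infty S_tB[\psi(\theta-\Omega t)]
\big(\chi_G+h(\theta-\Omega t)\big)dt,\qquad \psi=\lambda\Phi(h-\bar h).
\end{equation}
The right-hand side is continuous in $(\lambda,\Omega,h)$ and commutes with shifts
of $\theta$. It is the sum of a linear and a bounded quadratic map. The linear map
is a convolution with an integrable kernel of compact operators. It is therefore
compact and norm continuous in $(\lambda,\Omega)$. It annihilates constants and acts
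on the $j$-th Fourier mode as $\lambda\mathcal K(ij\Omega)$.

We perform the Lyapunov-Schmidt reduction at $(\lambda_*,\Omega_*)$, using the
spectral projection for the eigenvalue $1$ and the contraction principle. It gives
an equivariant equation $A(\lambda,\Omega)v+O(|v|^2)=0$. Here $v$ ranges over the
finite direct sum, for $j\ge1$, of the generalized kernels of
$1-\lambda_*\mathcal K(ij\Omega_*)$. The block $A_j$ is the Schur complement of step
2, evaluated at $z=ij\Omega$.

As the parameter disc we take the rectangle $|\lambda-\lambda_*|\le a$,
$|\Omega-\Omega_*|\le a'$, with $a\ll a'\ll1$. On its boundary $A$ is invertible.
Consider the box given by this rectangle and $z=s+ij\Omega$, $0\le s\le a'$. On the
surface of the box, the $j$-th determinant can vanish only on the faces $s=0$ and
$\lambda=\lambda_*+a$. The winding numbers around the six faces add up to zero. By
the argument principle, the winding number of $\det A_j$ is therefore
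$\pm\ell(j\Omega_*)$. It is nonzero for $j=1$ and zero for $j>1$.

Lemma \ref{lem:top} now gives arbitrarily small nonconstant solutions $h$ of
(\ref{per}), with $0<\lambda<\lambda_1$. The function $\chi(t)=\chi_G+h(\Omega t)$
solves (\ref{duh}) with $\psi=\lambda(-\Delta)^{-1}(n-n_D)$, where $n_D$ is the time
average of its density $n$. If $n$ were constant in time, then $\psi=0$, and $h=0$
by (\ref{per}). So $n$ is not constant. We have $[\psi]_s\le2\lambda\sup_t|\chi|_s$,
so the iteration in the proof of proposition \ref{prop:wp} bounds all norms
$|\chi|_s$. Hence (\ref{A3}) holds.

\emph{Step 4: the solutions are states.} Let $\chi$ and $\psi$ come from step 1 or
step 3. Let $\tilde\chi$ solve the \emph{linear} equation with this $\psi$, starting
from $\chi_G$. By proposition \ref{prop:wp}, it belongs to states with bounded $M$.
It can also be constructed in $\chi_G+X$, and (\ref{bil}) gives
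\[
\|(\tilde\chi-\chi)(t)\|_X\le Ce^{-\mu t}+C\sup_s[\psi(s)]_4
\int_0^t\frac{e^{-\mu(t-s)}}{\sqrt{t-s}}\|(\tilde\chi-\chi)(s)\|_X\,ds .
\]
If $h$ is small enough, then $\tilde\chi(t)-\chi(t)\to0$ as $t\to\infty$. Since
$\chi$ is periodic, each $\chi(t)$ is a limit of states with bounded $M$. So it
belongs to a state of finite energy. By part 1 of proposition \ref{prop:wp}, these
states form a solution of (\ref{master}). In particular $n_D$ is a probability
density.
\end{proof}

\textbf{Remark.} For the classical repulsive system, the free energy excludes both
phenomena of theorem \ref{thm:osc} at every friction. Theorem \ref{thm:conv}
excludes them for fixed $\gamma,\lambda,V$ and small $\hbar$, while theorem
\ref{thm:osc} produces them for fixed $\hbar$ and small $\gamma$. Our examples use
anisotropy and doping. We do not know whether convergence holds for all parameters
in an isotropic trap without doping.

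\end{document}
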